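\documentclass[epjST]{svjour}
\usepackage{amsmath,amssymb,amsfonts}
\begin{document}

\title{Multivariable Optimization: Quantum Annealing in Polynomial Time against Nearly Exhaustive Classical Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
A heuristic tunneling estimate suggests that quantum annealing of $N$ spins can take time $e^{\sqrt N}$ where simulated annealing takes $e^{N}$. The best separation proved so far for transverse field annealing against all classical algorithms is polynomial time versus a subexponential number, $\exp(N^{\Omega(1)})$, of evaluations of the cost function. We raise the classical bound to $2^{N-O(N/\log N)}$, whose leading exponent is that of exhaustive search. The annealer is the standard one, with a uniform transverse field switched off linearly. It succeeds for every annealing time from a polynomial in $N$ up to $2^{\Omega(N/\log N)}$. The cost function is given as a black box, and for part of the run the system follows an isolated excited level.
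}

\maketitle

\section{Introduction}
\label{sec-intro}

A cost function of $N$ binary variables can always be minimized by trying all $2^N$ configurations. Simulated annealing (SA) \cite{sa} tries to do better by treating the cost as an energy and cooling the system slowly. It stalls when barriers of macroscopic height surround the local minima. Ray et al.\ \cite{ray} proposed that a transverse field could let the system tunnel through such barriers, and quantum annealing (QA) \cite{kado,farhi} is the resulting method. Mukherjee and Chakrabarti \cite{mc} estimated the gain for a barrier of height $N$ and fixed width, and obtained the annealing times $\tau_Q\sim e^{\sqrt N}$ for QA and $\tau_C\sim e^{N}$ for SA. Their argument is heuristic, and SA is the only classical method it considers.

There are two standard objections to estimates of this kind. First, beating SA is a weak test. For a single thin barrier QA is provably much faster than SA \cite{fgg,reichardt}, but classical path integral Monte Carlo is fast as well \cite{ch}. Second, waves that tunnel along different routes may arrive with unrelated phases (see \cite{mc}), and distant minima then produce level crossings with extremely small gaps \cite{amin,akr}.

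The first objection can be met by counting evaluations of a black box, since lower bounds then apply to every classical algorithm. Somma et al.\ \cite{snk} obtained a speedup of this kind by passing twice through a tiny gap. Hastings \cite{hastings} and Gily\'en et al.\ \cite{ghv} obtained speedups along gapped paths with no sign problem. In these works the problem is encoded in off-diagonal terms of the Hamiltonian. Leng et al.\ \cite{lwwz} encoded it in a diagonal cost function, using an Ising driver. Zheng \cite{zheng} then replaced this driver by the plain transverse field. His result is the closest to ours: QA takes polynomial time, while classical algorithms need $\exp(N^{\Omega(1)})$ evaluations, a subexponential bound. (For the pulsed algorithm QAOA, exponential bounds are given in \cite{qaoa}.)

We prove a classical bound of $2^{N-O(N/\log N)}$ for the same annealer. Two distant wells are joined by a network of exponentially many tunneling routes. Their signs look random to a classical algorithm, yet their amplitudes add up to an inverse polynomial. Unlike \cite{lwwz,zheng}, we do not keep the system in the ground state.

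Several ingredients come from earlier work. Excited states of Hamiltonians with no sign problem are known to support universal computation \cite{jgl}. Laying out a circuit along a chain goes back to Feynman \cite{feynman}, and reading its output from a matrix inverse to Harrow et al.\ \cite{hhl}. Subdivided graphs were embedded in the hypercube in \cite{lwwz}, and the magnetization of independent spins served as a clock in \cite{zheng}. The classical hardness comes from the $k$-Forrelation problem \cite{aa}, through the bound of Bansal and Sinha \cite{bs} (see also \cite{tal,ssw}). What we add is a way to make a single linear ramp carry out such a computation with only $o(N)$ auxiliary spins, and with no tuning of the annealing time.

\section{Advantage due to coherent tunneling in QA}
\label{sec-adv}

We write configurations as bit strings, and $|y|$ for the number of ones in $y$. Logarithms are to base 2 and $\hbar=1$. The operator $X=\sum_i\sigma_i^x$ is the adjacency matrix of the hypercube. QA starts from the uniform superposition and evolves it by
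\begin{equation}
i\frac{\partial\psi}{\partial t}=H(t/\tau)\psi,\qquad H(s)=\beta(s)f-(1-s)X,\qquad 0\le t\le\tau .
\label{eq-qa}
\end{equation}
The spins are then measured. We treat both $\beta(s)=1$, the ramp of \cite{mc}, and $\beta(s)=s$, the interpolation of \cite{farhi,zheng}.

\begin{theorem}
\label{thm-main}
There are constants $c,C>0$ such that, for all large $N$ and all integers $r$ with $C\log N\le r\le N/4$, there is a random cost function $f:\{0,1\}^N\to[-1,1]$ with the following properties. Every realization has a unique minimum, at least $N^{-86}$ below all other values.

(a) For every realization, both choices of $\beta$ and every $\tau$ with $N^{400}\le\tau\le e^{cr}$, QA returns the minimum with probability at least $1-1/N$.

(b) Any randomized classical algorithm that evaluates $f$ at most $2^{N-2r-11N/\log N}$ times returns the minimum with probability at most $2^{-N/\log N}$.
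\end{theorem}

The choice $r=\lceil N/\log N\rceil$ gives the statement in the abstract. Taking $r$ to be a small multiple of $N$ allows exponentially long annealing times, at a small cost in the exponent of (b). In this section we show that QA tunnels through any network whose Green's function at zero energy is large enough. Sect.~\ref{sec-example} supplies the network and completes the proof.

\paragraph{The landscape.}
Let $N=2r+m$. Let $W\subset\{0,1\}^{m-2}$ contain the zero string and a string $w_*$ of weight $\ell=|w_*|\ge r/2$. Let $A$ be the adjacency matrix of the subgraph of the hypercube induced on $W$. We assume that $A$ is invertible and that, for some $\nu\ge N$,
\begin{equation}
\|A^{-1}\|\le\nu,\qquad |\langle w_*|A^{-1}|0\rangle|\ge1/\nu .
\label{eq-green}
\end{equation}
Set
\[
K=\nu^{10},\qquad M=\nu^{25},\qquad \epsilon=\frac{mK}{3M},\qquad\text{so that}\quad \nu^{-15}\le\epsilon\le\nu^{-14}.
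\]

A configuration is written $(a,y)$, where $a$ consists of $r$ pairs of spins and $y\in\{0,1\}^m$. A pair has energy $0$ in the state $00$, energy $1$ in the state $11$, and energy $K$ in the \emph{broken} states $01$ and $10$. Let $F(a)$ be the total energy of the pairs. Let $S$ be the set of $a$ that have no broken pair and between $r/12$ and $r/3$ pairs equal to $11$. With $y_0=(00,0)$ and $y_1=(00,w_*)$, define
\begin{equation}
V(a,y)=
\begin{cases}
0 & \text{if } a\in S \text{ and } y\in\{11\}\times W,\\
F(a)-\epsilon & \text{if } y=y_1,\\
F(a)+M|y| & \text{otherwise,}
\end{cases}
\qquad f=\nu^{-28}V .
\label{eq-cost}
\end{equation}
The landscape is thus a funnel leading to the false minimum $y_0$, a narrow well at $y_1$, and a network that is present only when $a\in S$. We have $\|f\|\le\nu^{-2}$. The only negative value of $f$ occurs at $(0,y_1)$, and it is at most $-\nu^{-43}$.

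The distance between unit vectors will mean $(1-|\langle\psi|\psi'\rangle|^2)^{1/2}$, the norm of the difference of their projectors. This metric is unitarily invariant, is at most $\|\psi-\psi'\|$, and bounds the difference in the probability of any event. Throughout this section $r$ exceeds an absolute constant, all implied constants are absolute, and $o(1)$ refers to $r\to\infty$.

\begin{proposition}
\label{prop-qa}
There is a constant $c_0>0$ such that, under (\ref{eq-green}), the final state of (\ref{eq-qa}) is within distance
$O(\nu^{-2}+\nu^{197}/\tau+\tau e^{-c_0r})$ of $|0,y_1\rangle$.
\end{proposition}

To prove this we write
\[
H(s)=\beta(s)\nu^{-28}\mathcal H,\qquad \mathcal H=V-\Gamma X,\qquad \Gamma=\nu^{28}(1-s)/\beta(s).
\]
The field $\Gamma$ decreases to zero during the run.

\paragraph{The pairs.}
Let $-u$ be the ground energy of a single pair in the field $\Gamma$. Let $H_a=F-\Gamma X_a$ be the Hamiltonian of all $r$ pairs, and $\phi$ its ground state.

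\begin{lemma}
\label{lem-pair}
The gap of a pair is at least $1/2$, and $u$ increases with $\Gamma$ according to
\begin{equation}
\Gamma^2=(K+u)\,\omega(u),\qquad \omega(u)=\frac{u(1+u)}{2(1+2u)} .
\label{eq-u}
\end{equation}
There are constants $c_1>0$ and $0<\eta\le1/10$ such that the following hold.

(i) If $1/2\le u\le2$, then $a\in S$ with probability at least $1/2$ in the state $\phi$.

(ii) Suppose $u\le1/4$ or $u\ge4$. If the pairs are in a product of identical states, each within distance $\eta$ of the pair ground state, then $a\in S$ with probability at most $e^{-c_1r}$.
\end{lemma}

\noindent\emph{Proof.}
Let $\Gamma>0$. The antisymmetric state has energy $K$. A symmetric eigenvector with energy $E$ obeys
\[
-E\psi_{00}=(1-E)\psi_{11}=2\Gamma\psi_{01},\qquad (K-E)\psi_{01}=\Gamma(\psi_{00}+\psi_{11}).
\]
These equations force $\psi_{01}\ne0$ and $E\ne0,1$, and give $K-E=2\Gamma^2[(1-E)^{-1}-E^{-1}]$. This has exactly one negative root, which yields (\ref{eq-u}). It has no root in $(0,1/2]$, which yields the gap.

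In the positive ground state, $\psi_{11}/\psi_{00}=u/(1+u)$ and
\[
(K+u)\psi_{01}^2=\tfrac u2\psi_{00}(\psi_{00}+\psi_{11})\le u\psi_{00}^2 .
\]
Hence $\psi_{00}^2\ge1/4$, and the pair is broken with probability at most $2u/K$. Given that it is unbroken, it equals $11$ with probability $p(u)=u^2/(u^2+(1+u)^2)$. This function is increasing, and
\[
p(\tfrac14)=\tfrac1{26}<\tfrac1{12}<p(\tfrac12)=\tfrac1{10},\qquad
p(2)=\tfrac4{13}<\tfrac13<p(4)=\tfrac{16}{41}.
\]
In case (i), no pair is broken with probability at least $1-4r/K$, and the law of large numbers gives the claim. In case (ii), the conditional probability of $11$ differs from $p(u)$ by $O(\eta)$, because $\psi_{00}^2\ge1/4$. For small $\eta$ it is therefore a fixed distance away from $[1/12,1/3]$. Condition on having no broken pair and apply Hoeffding's inequality. The argument includes the limits $\Gamma=0$ and $\Gamma=\infty$. \hfill$\square$

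\paragraph{The tunneling level.}
Put $v_0=\phi\otimes|y_0\rangle$ and $v_1=\phi\otimes|y_1\rangle$. Quantum fluctuations lower the energy of $v_0$ more than that of $v_1$, so the two levels cross near $u=1$. The next lemma shows that the network opens an inverse polynomial gap at this crossing.

\begin{lemma}
\label{lem-level}
For $1/4\le u\le4$, the operator $\mathcal H$ has a simple eigenvalue, continuous in $\Gamma$, at distance $\Omega(\nu^{-37})$ from the rest of its spectrum. Its eigenvector is within $O(\nu^{-11})$ of $v_0$ at $u=4$, and within $O(\nu^{-11})$ of $v_1$ at $u=1/4$.
\end{lemma}

\noindent\emph{Proof.}
Let $e=-ru$ and $E\in I=[e-\frac14,e+\frac14]$. Then $|E|=O(\nu)$, $\Gamma=\Theta(\nu^5)$ and $\|\Gamma X\|=O(\nu^6)$.

\emph{Step 1: eliminating the walls.}
Let $G$ be the union of the three sets $\{y=y_0\}$, $\{y=y_1\}$ and $S\times\{11\}\times W$, and let $B$ be its complement. No single flip joins two of these sets, or two elements of $S$. So the block of $\mathcal H$ on $G$ is
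\begin{equation}
\mathcal H_{GG}=H_a\oplus(H_a-\epsilon)\oplus(-\Gamma\,\mathbf 1_S\otimes A).
\label{eq-blocks}
\end{equation}
On $B$ we have $\mathcal H_{BB}-E=MY+Z$. Here $Y=|y|\ge1$ is diagonal, and $Z=F-\Gamma X_{BB}-E$ has norm $O(\nu^{11})$. The Schur complement of this block is $\mathcal H_{GG}-\Sigma-E$, where
\[
\Sigma=\sum_{j\ge0}\Sigma_j,\qquad
\Sigma_j=\Gamma^2X_{GB}(MY)^{-1}\big[-Z(MY)^{-1}\big]^jX_{BG}.
\]
The prefactor is $O(\nu^{-13})$ and each bracket is $O(\nu^{-14})$. Moreover $\Sigma_j$ flips at most $j+2$ spins, while $y_0$ and $y_1$ differ in $\ell\ge4$ spins. Hence
\begin{equation}
\|\Sigma\|=O(\nu^{-13}),\qquad \|\Sigma-\Sigma_0\|=O(\nu^{-27}),\qquad
\langle v_1|\Sigma|v_0\rangle=O(\nu^{-41}).
\label{eq-sigma}
\end{equation}

\emph{Step 2: reduction to two levels.}
Let $P$ project on the span of $v_0$ and $v_1$, and let $Q$ project on its orthogonal complement among vectors supported on $G$. Both commute with $\mathcal H_{GG}$. Let $R$ be the inverse of $\mathcal H_{GG}-E$ on the range of $Q$. Then $\|R\|\le5$. On the first two blocks of (\ref{eq-blocks}) this follows from the gap in Lemma~\ref{lem-pair}. On the third it follows from $\Gamma/\nu-|E|=\Omega(\nu^4)$.

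Consequently $Q(\mathcal H_{GG}-\Sigma-E)Q$ has an inverse $R'=R+O(\nu^{-13})$ on the same range. The Schur complement of $\mathcal H-E$ onto the range of $P$ is $\Lambda(E)-E$, where
\begin{equation}
\begin{split}
\Lambda(E)&=\mathrm{diag}(e,e-\epsilon)-P\Sigma P-P\Sigma R'\Sigma P\\
&=\mathrm{diag}(e,e-\epsilon)-P\Sigma P-P\Sigma_0R\Sigma_0P+O(\nu^{-39}).
\end{split}
\label{eq-lambda}
\end{equation}
The kernel of $\mathcal H-E$ consists of the vectors $v+Tv$ with $\Lambda(E)v=Ev$. The $Q$ component of $Tv$ is $R'\Sigma v$, and its $B$ component is $\Gamma(MY+Z)^{-1}X_{BG}(v+R'\Sigma v)$. Thus $\|T\|=O(\nu^{-13})$. Differentiating the Schur complement gives $d\Lambda/dE=-T^{\mathsf T}T$.

\emph{Step 3: the matrix elements.}
Let $\phi_S$ be $\phi$ with its entries outside $S$ set to zero. Starting from $y_0$ or $y_1$, two flips through $B$ can return to $G$ in two ways. The second flip undoes the first, or else $a\in S$ and the two flips act on the first two bits of $y$, in either order. Therefore
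\begin{align*}
\Sigma_0v_0&=\frac{\Gamma^2}{M}\big(m\,v_0+2\,\phi_S\otimes|11,0\rangle\big),\\
\Sigma_0v_1&=\frac{\Gamma^2}{M}\Big(\mu\,v_1+\frac{2}{\ell+1}\,\phi_S\otimes|11,w_*\rangle\Big).
\end{align*}
Here $\mu\le m/(\ell-1)$ is the sum of $1/|y|$ over the neighbours of $y_1$.

By (\ref{eq-u}), $m\Gamma^2/M=3\epsilon\,\omega(u)(1+u/K)$. So (\ref{eq-sigma}) and (\ref{eq-lambda}) give
\[
\Lambda_{00}-\Lambda_{11}=\epsilon\,[1-3\omega(u)+o(1)],\qquad \Lambda_{10}=O(\nu^{-26}).
\]
The function $\omega$ is increasing, with $3\omega(1/2)=9/16$ and $3\omega(2)=9/5$. Hence
\begin{equation}
\Lambda_{00}-\Lambda_{11}\ge\epsilon/3\ \ (u\le\tfrac12),\qquad
\Lambda_{00}-\Lambda_{11}\le-\epsilon/3\ \ (u\ge2).
\label{eq-detune}
\end{equation}
For the range in between we use the more precise expression
\[
\Lambda_{10}=\frac{4\Gamma^4\|\phi_S\|^2}{(\ell+1)M^2}\,\langle w_*|(\Gamma A+E)^{-1}|0\rangle+O(\nu^{-39}).
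\]
By (\ref{eq-green}), $(\Gamma A+E)^{-1}=\Gamma^{-1}A^{-1}+O(\nu^{-7})$, so the matrix element has modulus $\Omega(\nu^{-6})$. For $1/2\le u\le2$, Lemma~\ref{lem-pair}(i) gives $\|\phi_S\|^2\ge1/2$, and then $|\Lambda_{10}|=\Omega(\nu^{-37})$. Together with (\ref{eq-detune}), this shows that the eigenvalues $\lambda_-(E)\le\lambda_+(E)$ of $\Lambda(E)$ differ by $\Omega(\nu^{-37})$ for all $1/4\le u\le4$.

\emph{Step 4: the level.}
The functions $\lambda_\pm$ are nonincreasing and $1$-Lipschitz on $I$, and equal $e+O(\nu^{-13})$. Each equation $\lambda_\pm(E)=E$ therefore has exactly one root $E_\pm=e+O(\nu^{-13})$, and $E_-\le E_+$. These are the only eigenvalues of $\mathcal H$ in $I$. They satisfy
\[
\lambda_+(E_-)-\lambda_-(E_-)=\lambda_+(E_-)-\lambda_+(E_+)+E_+-E_-\le2(E_+-E_-).
\]
So $E_-$ is simple and isolated as claimed. It is continuous in $\Gamma$ because no eigenvalue crosses an end of $I$. At $u=4$ and $u=1/4$ we have $|\Lambda_{10}|/|\Lambda_{00}-\Lambda_{11}|=O(\nu^{-11})$. The signs in (\ref{eq-detune}) and the bound on $T$ then identify the eigenvector. \hfill$\square$

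\medskip
This level is an excited one. Since $A$ has an eigenvalue of at least $1$, the ground energy of $\mathcal H$ is at most $-\Gamma$, far below $e$. The system must therefore pass the lower levels of the network twice without entering them. The pairs ensure this, because at those times they are exponentially unlikely to lie in $S$.

\paragraph{The evolution.}
We use the adiabatic theorem of Jansen et al.\ \cite[Theorem 3]{jrs} in the following form. Let a Hamiltonian be affine in $s$ on a subinterval of $[0,1]$. Suppose it has a continuous simple eigenvalue, not necessarily the lowest, at distance at least $\Delta$ from the rest of the spectrum. Then a state that starts in the corresponding eigenvector stays within distance
\[
\frac1\tau\Big(\frac{2\|\dot H\|}{\Delta^2}+\frac{7\|\dot H\|^2}{\Delta^3}\Big)
\]
of the instantaneous eigenvector, where $\dot H=dH/ds$. In each use below, $\|\dot H\|\le2\nu$ and $\Delta=\Omega(\nu^{-65})$. The error is thus at most $\zeta=O(\nu^{197}/\tau)$.

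\medskip
\noindent\emph{Proof of Proposition~\ref{prop-qa}.}
We may assume $\zeta\le\eta/2$, since otherwise the bound is trivial. Let $s_1<s_2$ be the values of $s$ at which $u=4$ and $u=1/4$. Both exceed $1/2$.

Let $\chi_0$ be the ground state of the funnel Hamiltonian $M|y|-\Gamma X_y$, and $E_{\rm f}$ its energy. The state is a product over spins. In each factor the ratio of the amplitudes of $1$ and $0$ is at most $\min(1,\Gamma/M)$. Hence
\begin{equation}
E_{\rm f}\ge-\frac{m\Gamma^2}{M},\qquad
\|\chi_0-|y_0\rangle\|=O\Big(\frac{\sqrt m\,\Gamma}{M}\Big),\qquad
\chi_0(y_1)\le\Big(\frac{\Gamma}{M}\Big)^{\ell}.
\label{eq-funnel}
\end{equation}

\emph{Stage 1: $0\le s\le s_1$.}
Let $H'$ be obtained from $H$ by replacing $V$ with $F(a)+M|y|$, and let $\psi'$ be the uniform superposition evolved under $H'$. This Hamiltonian describes independent pairs and spins, so $\psi'$ is a product state.

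For $s\le1/2$, each factor has gap at least $1/2$, because the transverse term has gap at least $1$ and the potential has norm at most $\nu^{-2}$. For $s\ge1/2$, each factor has gap at least $\nu^{-28}/4$, by Lemma~\ref{lem-pair} and because a single spin of the funnel has gap at least $M$. The same bounds hold for $H'$ itself. At $s=0$ the state and each of its factors are within $O(\nu^{-2})$ of the corresponding ground states. They therefore remain within $O(\nu^{-2})+\zeta\le\eta$ of them.

It follows that, in the state $\psi'$, the event $a\in S$ has probability at most $e^{-c_1r}$ and the event $y=y_1$ has probability at most $0.6^{\ell}\le0.6^{r/2}$. The operator $H-H'$ is diagonal, has norm at most $1$, and vanishes outside these two events. For a suitable $c_0>0$, Duhamel's formula gives
\[
\|\psi-\psi'\|\le\tau\sup_{s\le s_1}\|(H-H')\psi'\|\le2\tau e^{-c_0r}.
\]
By (\ref{eq-funnel}), the true state at $s_1$ is within $O(\nu^{-2}+\zeta+\tau e^{-c_0r})$ of $v_0$.

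\emph{Stage 2: $s_1\le s\le s_2$.}
The level of Lemma~\ref{lem-level} is isolated in the spectrum of $H(s)$ by $\Omega(\nu^{-65})$. The true evolution therefore carries $v_0$ to $v_1$ with error $O(\nu^{-11}+\zeta)$.

\emph{Stage 3: $s_2\le s\le1$.}
Let $g(y)=M|y|$ for $y\ne y_1$ and $g(y_1)=-\epsilon$. The operator $g-\Gamma X_y$ has ground energy $E_0\le-\epsilon$, by the trial state $|y_1\rangle$. It differs from the funnel Hamiltonian by a term of rank one, so by interlacing its second eigenvalue is at least $E_{\rm f}$. Since $3\omega(1/4)=5/16$, we have $E_{\rm f}\ge-\epsilon/2$ throughout this stage. The gap is thus at least $\epsilon/2$.

Let $\chi$ be the ground state of this operator at $s_2$. We claim that it is within $O(\nu^{-9})$ of $|y_1\rangle$. First,
\[
M\sum_{y\ne y_0,y_1}\chi(y)^2\le\langle\chi|g+\epsilon|\chi\rangle\le m\Gamma ,
\]
so the weight of $\chi$ outside $y_0$ and $y_1$ is $O(\nu^{-19})$. Second, the two eigenvalue equations give
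\[
(E_{\rm f}-E_0)\langle\chi_0|\chi\rangle=(M\ell+\epsilon)\,\chi_0(y_1)\,\chi(y_1).
\]
By (\ref{eq-funnel}) and $\ell\ge4$, this implies $\langle\chi_0|\chi\rangle=O(\nu^{-39})$ and then $\chi(y_0)=O(\nu^{-19})$. The claim follows.

Now let $H''$ be obtained from $H$ by replacing $V$ with $F(a)+g(y)$, and evolve $\phi\otimes\chi$ under $H''$ from $s_2$ onward. The gap of $H''$ is at least $\nu^{-43}/4$, so the state ends within $\zeta$ of $|0,y_1\rangle$. Each pair evolves independently and stays within $\zeta$ of its ground state. Since $H-H''$ vanishes unless $a\in S$, Lemma~\ref{lem-pair}(ii) and Duhamel's formula show that replacing $H''$ by $H$ costs at most $\tau e^{-c_0r}$.

Adding the errors of the three stages proves the proposition. \hfill$\square$

\section{An example with a nearly maximal advantage}
\label{sec-example}

We first build a network whose Green's function is the output amplitude of a quantum circuit. We then choose the circuit so that no classical algorithm can find its output quickly.

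\subsection{QA of a constrained network}
\label{sec-network}

Let $n$ be odd, $k$ even and $L=(k+1)n$, so that $L$ is odd. Let $D_1,\dots,D_k:\{0,1\}^n\to\{\pm1\}$ be tables of signs, regarded as diagonal matrices. With $\mathsf H$ the normalized Hadamard transform on $n$ bits, put
\[
U=\mathsf H D_k\mathsf H\cdots\mathsf H D_1\mathsf H .
\]

\begin{lemma}
\label{lem-net}
Let $d=2\lceil\log(5L+1)\rceil$. There is a set $W\subset\{0,1\}^{n+d+12}$ that contains $0$ and distinct strings $w(z)$, $z\in\{0,1\}^n$, with the following properties.

(i) The strings $w(z)$ do not depend on the tables, and $|w(z)|\ge|z|$.

(ii) Whether a given string belongs to $W$ can be decided by reading at most one table entry.

(iii) The induced adjacency matrix $A$ is invertible, with
\[
\|A^{-1}\|=O(L),\qquad |\langle w(z)|A^{-1}|0\rangle|=|\langle z|U|0\rangle|/\sqrt2 .
\]
\end{lemma}

\noindent\emph{Proof.}
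Let $J_{2j}$ be the adjacency matrix of a path with $2j$ vertices. Solving the recursion along the path shows that $J_{2j}^{-1}$ has entries in $\{0,\pm1\}$, zero diagonal, and the entry $(-1)^{j-1}$ between the two ends.

\emph{A signed graph.}
Write $U=O_L\cdots O_1$. Each $O_b$ is a Hadamard gate on one bit $i_b$, preceded in $k$ of the steps by a table. The entry $\sqrt2\,O_b(x',x)$ is $\pm1$ if $x$ and $x'$ agree outside bit $i_b$, and zero otherwise. It depends on at most one table entry.

Use this entry as the sign of an edge between the vertices $(b-1,x)$ and $(b,x')$, and let $\mathcal T$ be the resulting symmetric matrix. Conjugation by the block diagonal orthogonal matrix with blocks $O_b\cdots O_1$, $0\le b\le L$, relates $\mathcal T$ to $\sqrt2\,J_{L+1}\otimes\mathbf 1$. Hence $\|\mathcal T^{-1}\|\le L+1$, and the $(L,0)$ block of $\mathcal T^{-1}$ is $\pm U/\sqrt2$.

\emph{Removing the signs.}
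Replace every negative edge by a path of length $7$ or $11$, and every positive edge by a path of length $9$ or $13$. Let $A$ be the ordinary adjacency matrix of the new graph. Eliminating the $2j$ interior vertices of a path by a Schur complement leaves the entry $(-1)^j$ between its endpoints and nothing on the diagonal. So the Schur complement of $A$ onto the original vertices is exactly $\mathcal T$, and the corresponding block of $A^{-1}$ is $\mathcal T^{-1}$. Degrees and path lengths are bounded, so the block inverse formula gives $\|A^{-1}\|=O(L)$. It remains to realize this graph as an induced subgraph of the hypercube.

\emph{The embedding.}
We use four registers.
\begin{itemize}
\item The \emph{data} register has $n+3$ bits. The word $\hat x$ consists of $x$ followed by three check bits $\rho_1,\rho_2,\rho_3$, each equal to the parity of $x$. Distinct words differ in at least two bits.
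\item The \emph{clock} has $d$ bits. Take a Gray code $\gamma_0=0,\gamma_1,\dots$ on $d/2$ bits, and put $\kappa_{2j}=(\gamma_j,\gamma_j)$ and $\kappa_{2j+1}=(\gamma_{j+1},\gamma_j)$. Only consecutive $\kappa$'s are neighbours. Indeed, neighbours must have indices of opposite parity and must agree in one half.
\item There are eight \emph{lane} bits, labelled by $\{0,1\}^3$.
\item There is one \emph{detour} bit.
\end{itemize}
The vertex $(b,x)$ is placed at data $\hat x$ and clock $\kappa_{5b}$, with all other bits zero. Then $(0,0)$ is the zero string. We let $w(z)$ be the image of $(L,z)$, which gives (i).

Consider an edge from $(b-1,x)$ to $(b,x')$, and write $i=i_b$. Its path raises the lane bit $(b\bmod2,x_i,x'_i)$, advances the clock five times, and lowers the lane bit. Two additions are made along the way.
\begin{itemize}
\item If the edge is positive, the detour bit is raised after the first clock step and lowered after the third.
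\item If $x'\ne x$, the data are changed from $\hat x$ to $\hat x'$ after the fourth clock step. For $x_i=0$ we flip $\rho_1,x_i,\rho_2,\rho_3$ in this order, and for $x_i=1$ in the reverse order.
\end{itemize}
The path lengths are then as required. Let $W$ be the set of all strings visited.

\emph{There are no extra edges.}
Two original vertices differ in at least two bits. An original vertex can neighbour an interior vertex only through the lane bit, and the latter is then the first or last interior vertex of one of its own paths. Interior vertices in different lanes differ in two lane bits. Paths in the same lane but with different $b$ have values of $b$ at least two apart, so their clocks are neither equal nor adjacent.

Two paths with the same lane and the same $b$ differ in one of the bits $x_j$, $j\ne i$, and these bits are constant along each path. Let $\pi$ be their parity. At every point of a path, $\rho_2=\pi$ if $x_i=0$, and $\rho_1\ne\pi$ if $x_i=1$. So $\pi$ is determined by $x_i$ and the check bits. Points of the two paths therefore cannot differ in a single $x_j$ alone, and they are at distance at least two.

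Finally, consider the interior of one path. At a fixed clock value it flips distinct bits. At two consecutive clock values it has exactly one setting of the other registers in common. Hence the path has no chords.

The embedding is thus injective and induced, which gives (iii). If a string has exactly one lane bit raised, then its lane, its clock and its bits $x_j$ identify the only edge whose path could contain it. That path depends only on the sign of the edge. For all other strings, membership does not depend on the tables. This gives (ii). \hfill$\square$

\subsection{Classical search on the same landscape}
\label{sec-classical}

For sign tables $\xi=(\xi_1,\dots,\xi_k)$, the $k$-fold Forrelation is
\[
\Phi(\xi)=\langle0|\mathsf H\xi_k\mathsf H\cdots\mathsf H\xi_1\mathsf H|0\rangle .
\]
We use the distributional form of the lower bound of Bansal and Sinha \cite[Sect.~3]{bs}, which incorporates Tal's Fourier bound for decision trees \cite{tal}. There is an absolute constant $C_1$ such that, for $k\ge2$ and $\delta=2^{-5k}$, some distribution $\mathcal D$ on the tables has the following two properties.

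\begin{itemize}
\item[(F1)] Under $\mathcal D$, $\Phi(\xi)\ge\delta$ with probability at least $\delta$.
\item[(F2)] For a randomized algorithm that reads at most $q$ table entries, the acceptance probabilities under $\mathcal D$ and under the uniform distribution differ by at most
\[
\sum_{j=k}^{k(k-1)}\theta^{\,j},\qquad
\theta=C_1k^{14}\bigg(\frac{q\log(k2^n)}{2^{n(1-1/k)}}\bigg)^{1/2}.
\]
\end{itemize}

\noindent\emph{Proof of Theorem~\ref{thm-main}.}
Let $k$ be the largest even integer not exceeding $\frac15\log N$, so that $\delta\ge1/N$. Let $n$ be the largest odd integer with $2r+n+d+14\le N$, where $d$ is as in Lemma~\ref{lem-net}. Then $n=N-2r-O(\log N)$, and $n\ge N/3\ge r$ for large $N$. Put $m=N-2r$. Any spare bits are appended as zeros to the strings of $W$, which leaves the induced graph unchanged.

Choose $z$ uniformly from the $2^{n-1}$ strings with $|z|>n/2$. Independently, draw $\xi$ from $\mathcal D$ conditioned on $\Phi(\xi)\ge\delta$. Set
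\begin{equation}
D_j=\xi_j\quad(j<k),\qquad D_k(x)=(-1)^{z\cdot x}\xi_k(x).
\label{eq-shift}
\end{equation}
Then $\langle z|U|0\rangle=\Phi(\xi)\ge1/N$. Take $W$ from Lemma~\ref{lem-net} and $w_*=w(z)$. We have $|w_*|\ge r/2$, and (\ref{eq-green}) holds with $\nu=N^2$ because $L=O(N\log N)$. Define $f$ by (\ref{eq-cost}). Its minimum lies at least $\nu^{-43}=N^{-86}$ below all other values.

\emph{Part (a).}
Take $c=c_0/2$, and $C$ large enough that $e^{cr}\ge N^{400}$. For $N^{400}\le\tau\le e^{cr}$ we have $\nu^{197}/\tau\le N^{-6}$ and $\tau e^{-c_0r}\le N^{-400}$. By Proposition~\ref{prop-qa}, the final state is within $O(N^{-4})$ of the minimum.

\emph{Part (b).}
We may assume that the algorithm evaluates $f$ at its own output. Since $2n/k\le(10+o(1))N/\log N$, it then makes at most $q=\lfloor2^{n-2n/k}\rfloor$ evaluations when $N$ is large.

Let $f^\circ$ be defined by (\ref{eq-cost}) with the second line omitted. This function is determined by the tables $D$, without reference to $z$. By Lemma~\ref{lem-net}(ii), each of its values can be computed from at most one table entry. It agrees with $f$ except where $y=(00,w(z))$.

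Run the algorithm on $f^\circ$, stopping after $q$ evaluations. Let $\mathcal E_z$ be the event that some evaluation has $y=(00,w(z))$. The runs on $f$ and $f^\circ$ coincide until the first such evaluation, so success on $f$ implies $\mathcal E_z$.

Suppose first that $\xi$ is uniform. Then $D$ is uniform and independent of $z$. One run realizes at most $q$ of the events $\mathcal E_z$, so the probability of $\mathcal E_z$, averaged over $z$, is at most $q\,2^{1-n}$.

Next let $\xi$ be drawn from $\mathcal D$ without conditioning. For each fixed $z$, (\ref{eq-shift}) shows that $\mathcal E_z$ is decided by reading at most $q$ entries of $\xi$. For our $q$ and large $N$ we have $\theta\le2^{-n/(3k)}\le1/2$. By (F2), the probability of $\mathcal E_z$ changes by at most $2\theta^k\le2^{1-n/3}$.

Finally, by (F1), conditioning on $\Phi(\xi)\ge\delta$ multiplies probabilities by at most $1/\delta\le N$. The success probability is therefore at most
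\[
N\big(2^{1-2n/k}+2^{1-n/3}\big)\le2^{-n/k}\le2^{-N/\log N}
\]
for large $N$. \hfill$\square$

\section{Summary and Conclusion}
\label{sec-summary}

The estimate of \cite{mc} sets $e^{\sqrt N}$ for QA against $e^{N}$ for SA. For the landscapes constructed here, the same linear ramp provably takes polynomial time, while classical search takes $2^{N-O(N/\log N)}$ evaluations. This bound applies to SA with any schedule, to path integral Monte Carlo, and to every other classical method that learns about the cost function by evaluating it. It improves the subexponential bounds of \cite{lwwz,zheng}. Since $2^N$ evaluations always suffice, only the $o(N)$ term in the exponent can be improved further.

The result has definite limits. The cost functions are artificial many-spin functions given as black boxes, so nothing follows about spin glasses or other NP-hard problems with few-spin interactions. The system leaves the ground state during the run, so the theorem does not address the conjecture of \cite{ghv} about paths with a large ground state gap. For the same reason our proof needs an upper limit on the annealing time, although that limit lies far above $e^{\sqrt N}$ when $r$ is of order $N/\log N$. We have made no attempt to reduce the exponent $400$.

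\end{document}
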